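\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title{A short proof of the Dini threshold\\ for semilinear classical damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[ u_{tt}-\Delta u+u_t=|u|^{1+\frac2n}\mu(|u|) \]
in $n$ space dimensions, with a modulus of continuity $\mu$. Ebert, Girardi and Reissig showed that the Dini condition on $\mu$ separates global existence for small data from non-existence. We give short, self-contained proofs of both halves of their result. Non-existence follows from one explicit test function and one pointwise inequality. The convexity of the nonlinearity and the hypotheses on the derivatives of $\mu$ are not needed.
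\end{abstract}

\section{Introduction}

In \cite{TY} and \cite{Z}, the Fujita exponent $1+2/n$ of the heat equation \cite{F} was shown to be critical also for $u_{tt}-\Delta u+u_t=|u|^p$. Small solutions are global above this exponent, and in general they are not global at or below it. Ebert, Girardi and Reissig \cite{EGR} located the threshold on a finer scale. They considered the Cauchy problem
\begin{equation}\label{CP}
u_{tt}-\Delta u+u_t=h(u),\qquad u(0,x)=\phi(x),\qquad u_t(0,x)=\psi(x)
\end{equation}
in $[0,\infty)\times\R^n$, where $h(s)=|s|^{1+\frac2n}\mu(|s|)$, and found that the deciding property is the Dini condition
\begin{equation}\label{Dini}
\int_0^1\frac{\mu(s)}{s}\,ds<\infty .
\end{equation}
(In \cite{EGR} it is written in the variable $1/s$.) Their existence proof, for $n=1,2$, is a contraction argument in a weighted $H^1\cap L^\infty$ norm, based on the estimates of Matsumura \cite{M} and the Gagliardo--Nirenberg inequality. Their non-existence proof follows Ikeda and Sobajima \cite{IS}. It takes two families of cut-off functions, averages over the scale, and uses Jensen's inequality to reach a nonlinear differential inequality.

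The result was extended to more general operators in \cite{G} and \cite{CG}, where non-existence is again obtained by developing the method of \cite{IS}. The paper \cite{CG} also contains sharp lifespan estimates. Tang and Duong \cite{TD} proved global existence for $n\le4$ and a smaller class of data, using $L^p$--$L^q$ estimates. Conditions of Dini type for convex sources also appear in \cite{LS} for heat equations and in \cite{KS} for higher order inequalities.

\smallskip
\emph{Our purpose is to show that both halves of the result of \cite{EGR} follow directly from the integrability or non-integrability of one explicit function of one variable.}
\smallskip

We first fix the terminology. The data and the solutions are real-valued.

\begin{defn}
By a \emph{modulus of continuity} we mean a continuous, increasing and concave function $\mu$ on $[0,\infty)$ with $\mu(0)=0$.
\end{defn}

By concavity, such a function is locally Lipschitz on $(0,\infty)$ and
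\begin{equation}\label{concave}
0\le s\mu'(s)\le\mu(s)\qquad\text{for almost every } s>0 .
\end{equation}

\begin{defn}
A \emph{global weak solution} to \eqref{CP} is a function $u$ such that $u$ and $h(u)$ are locally integrable on $[0,\infty)\times\R^n$ and
\begin{equation}\label{weak}
\iint h(u)\zeta\,dx\,dt+\int\big((\phi+\psi)\zeta-\phi\,\zeta_t\big)\big|_{t=0}\,dx
=\iint u\,(\zeta_{tt}-\Delta\zeta-\zeta_t)\,dx\,dt
\end{equation}
for all $\zeta\in C_c^\infty([0,\infty)\times\R^n)$. It is a \emph{Sobolev solution} if also $u\in C([0,\infty),H^1\cap L^\infty)$.
\end{defn}

\begin{thm}\label{T1}
Let $n=1,2$ and let $\mu$ be a modulus of continuity satisfying \eqref{Dini}. Put
\[ \A=(H^n\cap L^1)\times(H^{n-1}\cap L^1), \]
normed by the sum of the four norms. There are constants $\varepsilon_0,C>0$ such that, whenever $\|(\phi,\psi)\|_\A\le\varepsilon_0$, problem \eqref{CP} has exactly one global Sobolev solution, and
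\begin{align*}
\|u(t)\|_{L^\infty}&\le C(1+t)^{-\frac n2}\|(\phi,\psi)\|_\A,\\
\|\nabla^ku(t)\|_{L^2}&\le C(1+t)^{-\frac{n+2k}4}\|(\phi,\psi)\|_\A,\qquad k=0,1.
\end{align*}
\end{thm}

\begin{rem}
For $n=1,2$ we have $1+\lfloor n/2\rfloor=n$. So this is the existence theorem of \cite{EGR}, without its hypothesis $s^k|\mu^{(k)}(s)|\le C\mu(s)$ for $1\le k\le n$. The proof streamlines a known scheme. We keep a ball of a strong norm invariant and contract in a weaker metric. This device is familiar from the work of Kato \cite{K} and was applied to \eqref{CP} in \cite{TD}. Here one integral estimate handles all three norms in both dimensions, and the linear estimates needed are elementary enough to be proved in the Appendix.
\end{rem}

The second theorem concerns the case in which \eqref{Dini} fails.

\begin{thm}\label{T2}
Let $n\ge1$ and let $\mu$ be a modulus of continuity with $\int_0^1\mu(s)s^{-1}\,ds=\infty$. If $\phi,\psi\in L^1(\R^n)$ and
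\[ \int_{\R^n}(\phi+\psi)\,dx>0, \]
then \eqref{CP} has no global weak solution. In particular, it has no global Sobolev solution, however small the data are.
\end{thm}

The non-existence theorem of \cite{EGR} is the special case in which $\phi=0$, $\psi\in H^{\lfloor n/2\rfloor}\cap L^1$ and $h$ is convex.

\begin{ex}
If $\mu(s)=(\log\frac1s)^{-\gamma}$ near $s=0$, then Theorem \ref{T1} applies for $\gamma>1$ and Theorem \ref{T2} applies for $0<\gamma\le1$.
\end{ex}

Both proofs use the following notation. For a parameter $\delta>0$ and $r\ge1$ let
\begin{equation}\label{defV}
\lambda(r)=\delta r^{-\frac n2},\qquad
V(r)=\frac{h(\lambda(r))}{\lambda(r)}=\frac{\delta^{\frac2n}\mu(\lambda(r))}{r}.
\end{equation}
Thus $\lambda$ is the size of a linear solution with mass of order $\delta$, and $V$ is the size of $h(u)/u$ at that level. The function $rV(r)$ is non-increasing, and the substitution $s=\lambda(r)$ gives
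\begin{equation}\label{intV}
\int_1^\infty V(r)\,dr=\frac2n\,\delta^{\frac2n}\int_0^\delta\frac{\mu(s)}s\,ds .
\end{equation}
If this integral is finite, it bounds a contraction constant. If it is infinite, a primitive of $V$ yields a compactly supported test function.

\begin{rem}
The proof of Theorem \ref{T2} belongs to the test function method of \cite{MP} and \cite{Z}, and the variable $t+|x|^2$ is taken from \cite{IS}. Logarithmic cut-off functions are a standard tool in critical cases (see for instance \cite{BT}), and for constant $\mu$ our test function would be one of them. What appears to be new is to build the cut-off from $V$ and to compare $u$ pointwise with $\lambda$. This replaces the averaging over scales, Jensen's inequality and the differential inequality.
\end{rem}

\section{Global existence for small data}

Let $n=1,2$. We write $S(t)(\phi,\psi)$ for the solution to \eqref{CP} with zero right-hand side, and $K(t)f=S(t)(0,f)$. The three quantities in Theorem \ref{T1} are collected in the norm
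\[ [f]_t=(1+t)^{\frac n4}\|f\|_{L^2}+(1+t)^{\frac{n+2}4}\|\nabla f\|_{L^2}+(1+t)^{\frac n2}\|f\|_{L^\infty}. \]
The following estimates go back to Matsumura \cite{M}. The Appendix contains a proof.

\begin{lem}\label{L}
There is a constant $C_1$ such that, for $t\ge0$:
\begin{enumerate}
\item[(i)] for $k=0,1$, the operator $K(t):H^k\to H^{k+1}$ has norm at most $C_1$ and is strongly continuous in $t$;
\item[(ii)] for $(\phi,\psi)\in\A$, the function $S(t)(\phi,\psi)$ is continuous in $t$ with values in $H^n$, and
$[S(t)(\phi,\psi)]_t\le C_1\|(\phi,\psi)\|_\A$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{concave},
\begin{equation}\label{Lip}
|h'(s)|\le4|s|^{\frac2n}\mu(|s|)\qquad\text{for almost every } s\in\R .
\end{equation}
So $h$ is locally Lipschitz. By Duhamel's principle, the Sobolev solutions are exactly the fixed points in $C([0,\infty),H^1\cap L^\infty)$ of
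\[ Nu(t)=S(t)(\phi,\psi)+\int_0^tK(t-s)h(u(s))\,ds . \]
Two of them are bounded on each strip $[0,T]\times\R^n$, so Lemma \ref{L}(i) and Gronwall's inequality in $L^2$ show that they coincide.

For existence we may assume $(\phi,\psi)\ne0$. Take $\delta=2C_1\|(\phi,\psi)\|_\A$ in \eqref{defV}. By \eqref{Dini} and \eqref{intV}, we can choose $\varepsilon_0$ so small that
\[ J:=\int_1^\infty V(r)\,dr\le\frac1{40C_1}. \]
The set
\[ B=\big\{u\in C([0,\infty),H^1):\ [u(t)]_t\le\delta\ \text{ for all } t\ge0\big\} \]
is complete for the distance $d(u,v)=\sup_{t\ge0}\|u(t)-v(t)\|_{H^1}$, since $L^\infty$ bounds pass to $L^2$ limits. We show that $N$ is a contraction of $B$.

Let $u,v\in B$ and $s\ge0$, and evaluate $\lambda$ and $V$ at $r=1+s$. Then
\[ |u(s)|,\,|v(s)|\le\lambda,\qquad \|u(s)\|_{H^1}\le\delta,\qquad \|u(s)\|_{L^2}^2\le\delta\lambda . \]
On $[-\lambda,\lambda]$ the function $h$ has Lipschitz constant at most $4V$, by \eqref{Lip}. It also satisfies $h(z)\le z^2V/\lambda$ there, because $1+2/n\ge2$. Hence
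\begin{equation}\label{nonlin}
\|h(u(s))\|_{L^1}\le\delta V,\qquad \|h(u(s))\|_{H^1}\le4\delta V,\qquad
\|h(u(s))-h(v(s))\|_{L^2}\le4V\,d(u,v).
\end{equation}
The function $s\mapsto h(u(s))$ is continuous in $L^2$ and bounded in $H^1$, hence measurable in $H^1$. Lemma \ref{L} therefore gives
\[ Nu\in C([0,\infty),H^n)\subset C([0,\infty),H^1\cap L^\infty). \]

The three exponents in $[\,\cdot\,]_t$ are at most $1$, so $[f]_t\le\frac{1+t}{1+t-s}[f]_{t-s}$ for $0\le s\le t$. By Lemma \ref{L}(ii) and \eqref{nonlin},
\[ [Nu(t)]_t\le\frac\delta2+5C_1\delta\int_0^t\frac{1+t}{1+t-s}\,V(1+s)\,ds . \]
Let $\sigma=\min\{s,t-s\}$. Since $rV(r)$ is non-increasing and $(1+s)(1+t-s)=(1+\sigma)(1+t-\sigma)$, the integrand is at most
\[ \frac{1+t}{1+t-\sigma}\,V(1+\sigma)\le2V(1+\sigma). \]
So the integral is at most $4J$, and $[Nu(t)]_t\le\delta/2+20C_1J\delta\le\delta$. Thus $N$ maps $B$ into $B$. Finally, Lemma \ref{L}(i) and \eqref{nonlin} give
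\[ d(Nu,Nv)\le4C_1J\,d(u,v)\le\tfrac1{10}\,d(u,v). \]
The fixed point is a Sobolev solution, and $[u(t)]_t\le\delta$ contains all the stated decay estimates.
\end{proof}

\section{Non-existence via one test function}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u$ is a global weak solution. Put $A=(n+2)(8n+9)$ and take $\delta$ so small that $\delta^{2/n}\mu(\delta)\le1$. By \eqref{defV} and \eqref{concave},
\begin{equation}\label{Vbounds}
rV\le1,\qquad r|V'|\le\big(1+\tfrac n2\big)V\qquad\text{for almost every } r\ge1 .
\end{equation}
The integral \eqref{intV} is infinite, so there is $R>1$ with $\int_1^RV(r)\,dr=A$. We define
\[ \theta(r)=\Big(1-\frac1A\int_1^rV(\rho)\,d\rho\Big)_+,\qquad Z=\theta^{n+2},\qquad \zeta(t,x)=Z(1+t+|x|^2). \]
From now on, functions of $r$ are evaluated at $r=1+t+|x|^2$. The function $Z$ vanishes for $r\ge R$ and has a Lipschitz derivative. Mollifying $Z$ and using dominated convergence, we see that \eqref{weak} holds for $\zeta$.

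For almost every $r\in(1,R)$ we have
\[ Z'=-\frac{n+2}A\,\theta^{n+1}V,\qquad
Z''=\frac{n+2}A\,\theta^n\Big(\frac{n+1}AV^2-\theta V'\Big). \]
Since $0\le\theta\le1$ and $|1-4|x|^2|\le4r$, the bounds \eqref{Vbounds} give
\begin{align}
|\zeta_{tt}-\Delta\zeta-\zeta_t|&=\big|(1-4|x|^2)Z''-(2n+1)Z'\big|\notag\\
&\le\frac{n+2}A\Big(4(n+1)+4\big(1+\tfrac n2\big)+2n+1\Big)\theta^nV=\theta^nV.\label{Lzeta}
\end{align}

The main step is the pointwise inequality
\begin{equation}\label{key}
|u|\,\theta^nV\le h(u)\zeta+\lambda V .
\end{equation}
It is clear where $\theta^n|u|\le\lambda$. Where $\theta^n|u|>\lambda$ we also have $|u|>\lambda$, and therefore
\[ h(u)\zeta=(\theta^n|u|)^{1+\frac2n}\mu(|u|)\ge\theta^n|u|\,\lambda^{\frac2n}\mu(\lambda)=|u|\,\theta^nV . \]

We insert \eqref{Lzeta} and \eqref{key} into \eqref{weak} and cancel the finite term $\iint h(u)\zeta\,dx\,dt$. With $\omega_n$ the volume of the unit ball of $\R^n$, this leaves
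\begin{align}
\int\big((\phi+\psi)\zeta-\phi\,\zeta_t\big)\big|_{t=0}\,dx
&\le\iint_{\{r<R\}}\lambda V\,dx\,dt\notag\\
&=\omega_n\int_1^R(r-1)^{\frac n2}\,\delta r^{-\frac n2}\,V(r)\,dr\le\omega_nA\,\delta .\label{final}
\end{align}
Now let $\delta\to0$. Then $V\le\delta^{2/n}\mu(\delta)$ tends to $0$ uniformly. Hence $\zeta_t\to0$ uniformly and $\zeta\to1$ pointwise, with $0\le\zeta\le1$. By dominated convergence, \eqref{final} becomes $\int(\phi+\psi)\,dx\le0$, which contradicts the hypothesis.
\end{proof}

\begin{rem}
The proof also bounds the lifespan, since $\zeta$ vanishes for $t\ge R-1$. Take the data $\varepsilon(\phi,\psi)$, where $I=\int(\phi+\psi)\,dx>0$, and put $\delta=\varepsilon I/(2\omega_nA)$. For small $\varepsilon$ the left-hand side of \eqref{final} is $\varepsilon(I+o(1))$, so \eqref{final} fails. A weak solution on $[0,T)$ must therefore have $1+T\le R$, that is,
\[ \int_{\delta(1+T)^{-n/2}}^{\delta}\frac{\mu(s)}s\,ds\le\frac{nA}2\,\delta^{-\frac2n}. \]
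This is the upper bound in the sharp lifespan estimate of \cite{CG}.
\end{rem}

\begin{rem}
In both sections, concavity entered only through \eqref{concave} and the local Lipschitz continuity of $\mu$ on $(0,\infty)$. Up to numerical constants, the proofs are unchanged if \eqref{concave} is replaced by $0\le s\mu'(s)\le C\mu(s)$ for small $s$. This covers, for instance, $\mu(s)=s^\gamma$ with $\gamma>1$.
\end{rem}

\section{Appendix}

We prove Lemma \ref{L} by the standard energy method in Fourier space (see for instance \cite{UKS}). The Fourier transform is unitary, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{proof}[Proof of Lemma \ref{L}]
Let $v(t)=S(t)(\phi,\psi)$. For fixed $\xi$, the function $y(t)=\hat v(t,\xi)$ solves $y''+y'+|\xi|^2y=0$. The energy
\[ E=|y'|^2+|y'+y|^2+2|\xi|^2|y|^2 \]
satisfies
\[ \tfrac13\big(|y'|^2+\langle\xi\rangle^2|y|^2\big)\le E\le3|y'|^2+2\langle\xi\rangle^2|y|^2 \]
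and
\[ E'=-2|y'|^2-2|\xi|^2|y|^2\le-\tfrac12\min\{1,|\xi|^2\}\,E . \]
Consequently
\begin{equation}\label{pointwise}
|\hat v(t,\xi)|\le3e^{-\frac t4\min\{1,|\xi|^2\}}F(\xi),\qquad F=|\hat\phi|+\langle\xi\rangle^{-1}|\hat\psi| .
\end{equation}
Plancherel's theorem and dominated convergence now give (i) and the continuity in (ii).

Let $\varepsilon=\|(\phi,\psi)\|_\A$. Then $\|F\|_{L^\infty}\le\varepsilon$ and $\|\langle\xi\rangle^nF\|_{L^2}\le\varepsilon$. Since $\langle\xi\rangle^{-n}\in L^2$, also $\|F\|_{L^1}\le C\varepsilon$. Distinguishing $|\xi|\le1$ from $|\xi|>1$ in \eqref{pointwise}, we get
\[ |\hat v(t,\xi)|\le C\varepsilon\,e^{-\frac14(1+t)|\xi|^2}+3e^{-\frac t4}F(\xi). \]
By scaling of the Gaussian,
\[ \big\||\xi|^k\hat v(t)\big\|_{L^2}\le C\varepsilon(1+t)^{-\frac{n+2k}4}\quad(k=0,1),\qquad
\|\hat v(t)\|_{L^1}\le C\varepsilon(1+t)^{-\frac n2}. \]
As $\|v(t)\|_{L^\infty}\le\|\hat v(t)\|_{L^1}$, this proves (ii).
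\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M. B. Borikhanov, B. T. Torebek, Behavior of solutions to semilinear evolution inequalities in an annulus: the critical cases, arXiv:2401.14102.

\bibitem{CG} W. Chen, G. Girardi, Sharp lifespan estimates for semilinear fractional evolution equations with critical nonlinearity, arXiv:2412.10022.

\bibitem{EGR} M. R. Ebert, G. Girardi, M. Reissig, Critical regularity of nonlinearities in semilinear classical damped wave equations, Math. Ann. 378 (2020), 1311--1326; arXiv:1904.02939.

\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem{G} G. Girardi, Critical non-linearity for some evolution equations with Fujita-type critical exponent, arXiv:2404.06458.

\bibitem{IS} M. Ikeda, M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, Nonlinear Anal. 182 (2019), 57--74; arXiv:1710.06780.

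\bibitem{K} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KS} A. A. Kon'kov, A. E. Shishkov, On blow-up conditions for nonlinear higher order evolution inequalities, arXiv:2309.00574.

\bibitem{LS} R. Laister, M. Sierzega, A blow-up dichotomy for semilinear fractional heat equations, arXiv:1912.01537.

\bibitem{M} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem{TD} T. L. Tang, D. V. Duong, On the asymptotic profile of solutions to semilinear damped wave equations with critical nonlinearities, arXiv:2509.19835.

\bibitem{TY} G. Todorova, B. Yordanov, Critical exponent for a nonlinear wave equation with damping, J. Differential Equations 174 (2001), 464--489.

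\bibitem{UKS} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, Japan J. Appl. Math. 1 (1984), 435--457.

\bibitem{Z} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 109--114.

\end{thebibliography}

\end{document}
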